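\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\renewcommand{\qedsymbol}{$\blacksquare$}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\kb}{\overline{k}}

\begin{document}
\title{The Rost invariant of isotropic groups of type $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Rost invariant of an isotropic simply connected group of type $E_7$ has trivial kernel over every field of characteristic zero and cohomological $2$-dimension at most $3$, provided that the anisotropic kernel is not of type $E_6$. For groups of rank at least $2$, the same holds in dimension at most $4$. Both bounds are optimal.
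\end{abstract}

\section*{Introduction}
Let $k$ be a field of characteristic zero, with algebraic closure $\kb$, and let $G$ be an absolutely almost simple simply connected group over $k$. The Rost invariant is a map of pointed sets
\[ r_G:H^1(k,G)\rightarrow H^3(k,\mathbb Q/\mathbb Z(2)), \]
compatible with field extensions, which generates the normalized cohomological invariants of $G$ of degree $3$ (see \cite{GMS}). To say that its kernel is trivial is to say that this single cohomology class decides whether a $G$-torsor has a rational point. For the split group of type $E_7$, this is always the case (see \cite{Ga} and \cite{Ch}):

\begin{thm}[Garibaldi, 2001; Chernousov, 2003]\label{split}
If $G$ is split of type $E_7$, then $r_G$ has trivial kernel.
\end{thm}

For general $G$, one has to bound the cohomological dimension of $k$. The first dimension in which $r_G$ can be non-zero is $3$, and the question of its kernel over such fields is taken up by Colliot-Th\'el\`ene, Parimala and Suresh in \cite{CTPS}, \S5. They show that the kernel is trivial for quasi-split groups not of type $E_8$, and they record an example of Merkurjev in which it is not trivial, for a group of type $A_3$. Triviality is also known for some classical groups which are not quasi-split (see \cite{Pr}, \cite{Hu}). For non-split groups of type $E_7$, the only previous result known to us that assumes nothing but a bound on the dimension is in dimension $2$, where Gille proved that $H^1(k,G)$ is trivial if $G$ is isotropic (see \cite{Gi}).

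In this paper, we answer the question for all the isotropic groups of type $E_7$ whose anisotropic kernel is of classical type. By the rank of $G$, we always mean its $k$-rank.

\begin{thm}\label{main}
Let $k$ be a field of characteristic zero and let $G$ be a simply connected group of type $E_7$ over $k$. Then $r_G$ has trivial kernel in each of the following cases:
\begin{enumerate}
\item[(a)] $\cd_2(k)\leq 3$, $G$ is isotropic and its anisotropic kernel is not of type $E_6$;
\item[(b)] $\cd_2(k)\leq 4$ and $G$ has rank at least $2$.
\end{enumerate}
\end{thm}

Note that nothing is assumed on the Tits algebra, which may have index $4$ in case (a), nor on the $u$-invariant of $k$. Note also that we obtain a rational point, and not only a zero-cycle of degree $1$. We do not treat anisotropic groups, nor the kernel $E_6$. The latter occurs only if there is an Albert division algebra over $k$, and it contains a question at the prime $3$, namely whether such an algebra is determined up to isotopy by its invariants $f_3$ and $g_3$.

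Neither bound can be raised:

\begin{thm}\label{sharp}
There is a simply connected group of type $E_7$ and rank $1$, with anisotropic kernel of type $D_6$, over a field of cohomological dimension $4$, whose Rost invariant has non-trivial kernel. There is also such a group of rank at least $2$ (with a different anisotropic kernel) over a field of cohomological dimension $5$.
\end{thm}

As consequences of Theorem \ref{main}, we get an isomorphism criterion for these groups and a Hasse principle over the function fields of uniruled threefolds.

The proof consists in increasing the rank of $G$ by passing to the function field of a conic, and in coming back. To come back, we lower step by step the degree of a map from the conic to a flag variety. This is the method used by Rost for quadratic forms (see \cite{Ro}, and \cite{MT} for a version with vector bundles). Here each step twists $G$ by a torsor under a subgroup $\SL_1(Q)$, and most of the work is to control these twists. Subgroups cut out by two conjugate parabolic subgroups, and twists by subgroups of type $A_1$, already play a central role in \cite{Gi} and \cite{Ch}. For the subgroups of type $A_1\times D_6$ of $E_7$, see also \cite{Pe}.

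\section{Groups of type $E_7$ and their fundamental subgroups}
All the fields have characteristic zero, and $G$ denotes a simply connected group of type $E_7$ over $k$. We write ${}_\xi G$ for the twist of $G$ by a cocycle representing $\xi$. A subsystem subgroup is a semisimple $k$-subgroup which is generated over $\kb$ by root groups. We use freely the standard facts on Pfister forms (see \cite{Lam}) and the isomorphisms $e_n:I^n/I^{n+1}\simeq H^n(k,\mathbb Z/2\mathbb Z)$.

\subsection{The Rost invariant}
We will need the following properties.
\begin{enumerate}
\item[(R1)] The twisting bijection $H^1(k,{}_\xi G)\rightarrow H^1(k,G)$ adds $r_G(\xi)$ to the Rost invariant (\cite{MPT}, 1.7). Thus, if the Rost invariant of ${}_\xi G$ has trivial kernel, then $\xi$ is the only class with invariant $r_G(\xi)$. The same holds in every type.
\item[(R2)] The restriction of $r_G$ to a simply connected subsystem subgroup is the sum of the Rost invariants of its simple factors, because all the roots have the same length (\cite{GMS}, Part 2).
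\item[(R3)] If $Q$ is a quaternion algebra, then $H^1(k,\SL_1(Q))=k^\times/\Nrd(Q^\times)$, and the Rost invariant is the injective map $\lambda\mapsto(\lambda)\cdot[Q]$. Its image $(k^\times)\cdot[Q]$ is the kernel of the restriction from $H^3(k,\mathbb Q/\mathbb Z(2))$ to the function field of the conic of $Q$ (this kernel is killed by $2$, and one applies \cite{Ar}, Satz 5.4).
\end{enumerate}

\subsection{Tits indices}
We number the vertices of the Dynkin diagram as in Bourbaki, with fundamental weights $\omega_i$. Let $X_i(G)$ be the variety of maximal parabolic subgroups of type $i$. The vertex $i$ is circled if $X_i(G)$ has a $k$-point. By \cite{Ti}, the possibilities for a non-split isotropic group are:
\[
\begin{array}{c|cccccc}
\textrm{circled vertices}&\{7\}&\{1\}&\{6\}&\{1,6\}&\{1,6,7\}&\{1,3,4,6\}\\ \hline
\textrm{anisotropic kernel}&E_6&D_6&D_5A_1&D_4A_1&D_4&A_1^3
\end{array}
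\]

Let $V$ be the $56$-dimensional representation of $G_{\kb}$ and let $\langle\,,\rangle$ be its symplectic form. The Tits class $t_G\in{}_2\mathrm{Br}(k)$ is the obstruction to defining $V$ over $k$. It is the same for $G$ and for ${}_\xi G$, if $\xi\in H^1(k,G)$. Over $\kb$, the variety $X_7(G)$ is the closed orbit in $\mathbb P(V)$; so $t_G=0$ if $7$ is circled.

If $6$ is circled, a Levi subgroup of type $6$ has a factor $\SL_1(Q)$ attached to the vertex $7$, and $[Q]=t_G$. The points of $X_7(G)$ incident to the parabolic subgroup form a copy of the conic of $Q$, which is a line in $\mathbb P(V)$. In particular $7$ is then circled if $t_G=0$.

\begin{lem}\label{quad}
If $G$ is split by a quadratic extension, its set of circled vertices is neither $\{6\}$ nor $\{7\}$.
\end{lem}
\begin{proof}
A general Borel subgroup of the anisotropic kernel over this extension meets its conjugate in a maximal torus, and the Galois group exchanges the positive and the negative roots. This torus is anisotropic, so the Galois group acts on its characters by $-1$. The kernel is of inner type, so $-1$ belongs to its Weyl group. This excludes $D_5A_1$ and $E_6$.
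\end{proof}

Let $H$ be a simply connected group of inner type $D_4$, $D_6$ or $E_7$. We denote by $X(H)\subset\mathbb P(\Lie H)$ the variety of the lines spanned by root vectors; thus $X(G)=X_1(G)$. Let $Y$ be $X(H)$ or, in type $E_7$, $X_7(H)$. Let $K/k$ be a quadratic extension with automorphism $\sigma$ and let $y\in Y(K)$. Some maximal torus of $H_{\kb}$ fixes $y$ and $\sigma y$, with weights $\omega$ and $\omega'$. We say that $y$ is \emph{regular} if $\omega+\omega'=0$. For $Y=X_7(H)$, we set $\delta(y)=\frac32-(\omega,\omega')\in\{0,1,2,3\}$, the roots having square length $2$. Then $\delta(y)=3$ means that $y$ is regular, or equivalently that $\langle y,\sigma y\rangle\neq0$.

\begin{lem}\label{pair}
Keep the notation above.
\begin{enumerate}
\item[(i)] If $Y(K)$ is not empty, it contains a regular point.
\item[(ii)] If $y$ is not regular, $H$ is isotropic. If moreover $Y=X_1(G)$, then $1$ or $6$ is circled.
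\item[(iii)] If $Y=X_7(G)$ and $\delta(y)=0$, $1$ or $2$, then $7$, $6$ or $1$ respectively is circled.
\end{enumerate}
\end{lem}
\begin{proof}
If $Y(K)\neq\emptyset$, the Weil restriction $R_{K/k}(Y_K)$ is a rational variety, and regularity is a non-empty open condition on it. This proves (i). The parabolic subgroup defined by $\omega+\omega'$ contains the common stabilizer of $y$ and $\sigma y$. Hence it does not depend on the torus, and it is defined over $k$. For $X_1(G)$, a non-zero sum $\omega+\omega'$ is conjugate to $2\omega_1$, $\omega_3$, $\omega_6$ or $\omega_1$. For $X_7(G)$, it is conjugate to $2\omega_7$, $\omega_6$ or $\omega_1$, according to the value of $\delta(y)$. Together with the table, this gives (ii) and (iii).
\end{proof}

\subsection{Fundamental subgroups}
\begin{defn}
A fundamental subgroup of $H$ is a subsystem subgroup $S$ of type $A_1$. We denote by $Q_S$ the quaternion algebra such that $S\simeq\SL_1(Q_S)$.
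\end{defn}

A regular point $y\in X(H)(K)$ and its conjugate generate the Lie algebra of a fundamental subgroup split by $K$. In the same way, the split fundamental subgroups come from the pairs of opposite $k$-points of $X(H)$. So they exist if and only if $X(H)(k)\neq\emptyset$, and they are conjugate under $H(k)$.

Let $S$ be a fundamental subgroup of $G$. Its centralizer is a group $Z(S)=\Spin(A,\tau)$, where $A$ has degree $12$ and $\tau$ is an orthogonal involution with trivial discriminant. Its normalizer is $S\cdot Z(S)$. Under $S\times Z(S)$, we have over $\kb$
\[ V=(2\otimes12)\oplus32,\qquad \Lie G=\Lie S\oplus\Lie Z(S)\oplus(2\otimes32'), \]
where $32$ and $32'$ are the half-spin representations. It follows that
\begin{equation}\label{tits}
[A]=t_G+[Q_S],\qquad\textrm{and that $32'$ has Tits class }[Q_S].
\end{equation}
It also follows that the central element $\varepsilon_S\neq1$ of $S$ lies in the center of $Z(S)$ and acts by $-1$ on the $12$-dimensional representation.

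A fundamental subgroup $S$ of a group $\Spin(A,\tau)$ of type $D_6$ acts on a non-degenerate $4$-dimensional subspace of $\kb^{12}$, and trivially on its orthogonal. The spin group of this subspace is a product $S\times S^*$ of two fundamental subgroups. We call $S^*$ the \emph{twin} of $S$. We have
\begin{equation}\label{twin}
[A]=[Q_S]+[Q_{S^*}],
\end{equation}
and the kernel of $\Spin(A,\tau)\rightarrow\SO(A,\tau)$ is generated by $\varepsilon_S\varepsilon_{S^*}$.

\begin{lem}\label{common}
Let $\xi\in H^1(k,G)$. Let $S\subset G$ and $S'\subset{}_\xi G$ be fundamental subgroups such that $Q_S\simeq Q_{S'}$. Then $\xi$ is the image of a class $\eta\in H^1(k,Z(S))$ such that ${}_\eta Z(S)\simeq Z(S')$.
\end{lem}
\begin{proof}
Let $N$ be the normalizer of $S$. The subgroup $S'$ is a $k$-point of the twist of $G/N$ by $\xi$. Hence $\xi$ comes from a class in $H^1(k,N)$ which twists $S$ into $S'$. Its image in the cohomology of $N/Z(S)=\Aut(Q_S)$ is the class of $Q_{S'}$, which is trivial.
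\end{proof}

\subsection{Quaternionic spin groups}
We will use two results on classical groups. The first is due to Berhuy (\cite{Be}, Proposition 15): if $\cd_2(k)\leq3$, a skew-hermitian form over a quaternion division algebra is hyperbolic as soon as the associated quadratic form over the function field of the conic lies in $I^4$. The second is the norm principle for spinor norms (\cite{Me2}): if $L/k$ is finite, $N_{L/k}$ maps the spinor norms of $(A,\tau)_L$ to spinor norms of $(A,\tau)$.

\begin{prop}\label{spin}
Assume that $\cd_2(k)\leq3$. Let $M=\Spin(A,\tau)$ be of inner type $D_6$, with $A$ of index at most $2$. Assume that $M$ is isotropic, or that it has a subsystem subgroup $\SU(h)$, where $h$ is a hermitian form of rank $3$ over a quadratic extension of $k$. Then $r_M$ has trivial kernel.
\end{prop}
\begin{proof}
Let $L/k$ be a finite extension which splits $A$, and write $M_L=\Spin(q)$. Let us first check that every $c\in L^\times$ is a spinor norm of $q$. This is clear if $q$ is isotropic. In the other case, the subspace on which $\SU(h)$ acts non-trivially carries a subform $q_0=\langle1,-a\rangle\otimes\langle x_1,x_2,x_3\rangle$. The form $\langle1,-c\rangle\otimes q_0$ is a neighbor of a $4$-fold Pfister form, so it is isotropic. Hence $c$ is a product of two values of $q$.

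Let now $\eta\in H^1(k,M)$ with $r_M(\eta)=0$. Its image in $H^1(k,\mathrm O(A,\tau))$ is a form whose difference with the original form lies in $I^3$ over any splitting field of $A$, with invariant $e_3$ equal to $r_M(\eta)$ (\cite{KMRT}, \S31). This image is therefore trivial: we use $I^4(k)=0$ if $A$ is split, and Berhuy's theorem otherwise.

The image of $\eta$ in $H^1(k,\SO(A,\tau))$ is then trivial too. Indeed, the map to $H^1(k,\mathrm O(A,\tau))$ has trivial kernel if $A$ is split. If $A$ is not split, the only non-trivial class in this kernel exchanges the two components of the Clifford algebra, whose Brauer classes differ by $[A]$; so it does not lift to $M$.

Thus $\eta$ comes from some $(c)\in H^1(k,\mu_2)$, and we must show that $c$ is a spinor norm. We are done if $A$ is split. If not, each of our two assumptions provides a fundamental subgroup of $M$. By (R2) and (\ref{twin}), $r_M(\eta)=(c)\cdot[A]$. By (R3), $c$ is a norm from a quadratic splitting field of $A$, and the norm principle applies.
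\end{proof}

\section{Descent along a conic}
In this section, $Q=(a,b)$ is a quaternion division algebra over $k$ and $C$ is its conic. We set $K=k(\sqrt a)$, with automorphism $\sigma$. We write $K(C)=K(z)$ with $\sigma(z)=b/z$, so that the points $0$ and $\infty$ of $C(K)$ are conjugate.

\subsection{Lowering the degree of a map}
Let $H$ and $Y$ be as in Lemma \ref{pair}, and let $x:C\rightarrow Y$ be a $k$-morphism. Then $Y_K$ is embedded in $\mathbb P(E)$, where $E$ is $\Lie H_K$ or $V$ (which is defined over $K$, since $Y(K)\neq\emptyset$). The degree of $x$ is that of $x^*\mathcal O(1)$ on $C_K$.

Let $(\,,)$ be the invariant form on $\Lie H$ such that $(e,f)=1$ for the $\mathfrak{sl}_2$-triples $(e,h,f)$ attached to the roots. The orbit maps being smooth, we can choose $\gamma\in H(K[[z]])$ such that $\gamma(0)=1$ and $x(z)=\gamma(z)\,x(0)$. Let $\nu\in\Lie H_K$ be the derivative of $\gamma$ at $0$. For $e\in\Lie H_K$, set
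\[ \Delta(e)=(e,\sigma e)-b\,N_{K/k}\big((\nu,e)\big)\in k. \]

\begin{prop}\label{lower}
Let $e$ span a regular point of $X(H)(K)$, and let $S$ be the fundamental subgroup generated by $e$ and $\sigma e$. Set $u=(e,\sigma e)^{-1}$ and $f=u\,\sigma e$. Assume that $[e,f]$ acts on the line $x(0)$ with eigenvalue $m>0$.
\begin{enumerate}
\item[(i)] If $\Delta(e)=0$, then $Q_S\simeq Q$.
\item[(ii)] If $\Delta(e)\neq0$, there is $g\in S(K[z,z^{-1}])$ such that $c=g\,\sigma(g)^{-1}$ belongs to $S(K)$, and such that $gx$ is a $k$-morphism $C\rightarrow{}_cY$ of degree $\deg(x)-2m$.
\end{enumerate}
\end{prop}

In case (ii), $c$ defines a class in $H^1(K/k,S(K))$ which becomes trivial over $k(C)$. We call ${}_cH$ an \emph{elementary twist} of $H$.

\begin{proof}
We identify $S_K$ with $\SL_2$ by means of the triple $(e,[e,f],f)$. Since $\sigma e=f/u$ and $\sigma f=ue$, the Galois action on $S(K)$ is
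\[ \sigma\begin{pmatrix}p&q\\ r&s\end{pmatrix}=\begin{pmatrix}\sigma s&u\,\sigma r\\ u^{-1}\sigma q&\sigma p\end{pmatrix}, \]
and $Q_S=(a,u)$. Set $j=(\nu,e)$. If $\Delta(e)=0$, then $ub\,N_{K/k}(j)=1$, which proves (i). Otherwise, set $\lambda=b/(u\Delta(e))$, so that $\lambda(b^{-1}-uN_{K/k}(j))=1$, and set
\begin{equation}\label{g}
g=\begin{pmatrix}\lambda z/b&-\lambda u\,\sigma j\\ -j&z^{-1}\end{pmatrix}
=\begin{pmatrix}1&-\lambda u(\sigma j)z\\0&1\end{pmatrix}
\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\-jz&1\end{pmatrix}.
\end{equation}
We have $\sigma(g)=\left(\begin{smallmatrix}z/b&-u\sigma j\\-\lambda j&\lambda/z\end{smallmatrix}\right)$, so $g=c\,\sigma(g)$ with $c=\diag(\lambda,\lambda^{-1})$. Hence $gx$ is fixed by the twisted action $c\,\sigma$.

Let $v\in E\otimes K[z,z^{-1}]$ represent $x$ and have no zero outside $0$ and $\infty$. Then $\deg(x)=-\ord_0v-\ord_\infty v$, and the same formula holds for $gx$ and $gv$. There is a $\sigma$-semilinear bijection $\theta$ of $E$ such that $\theta(hw)=\sigma(h)\theta(w)$ for $h\in H(K)$. Once extended to $E\otimes K(z)$, it exchanges $\ord_0$ and $\ord_\infty$, it sends $v$ to a multiple of $v$, and $\theta(gv)=c^{-1}g\,\theta(v)$. So $\ord(gv)-\ord(v)$ takes the same value at $0$ and at $\infty$. It remains to show that this value is $m$.

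Let $\Lie H_K=\bigoplus_{i=-2}^2\mathfrak h_i$ be the grading defined by $[e,f]$; we have $\mathfrak h_{-2}=Kf$. Let $P$ be the parabolic subgroup with Lie algebra $\mathfrak h_{\geq0}$. Since $\gamma(0)=1$, we may write $\gamma=\exp(n)\,p$, with $p\in P(K[[z]])$ and $n\in z(\mathfrak h_{-2}\oplus\mathfrak h_{-1})[[z]]$. The component of $n$ in $\mathfrak h_{-2}$ is $jzf$ modulo $z^2$, and $f$ commutes with $n$. The element $d=\diag(z,z^{-1})$ acts by $z^i$ on $\mathfrak h_i$. Therefore
\[ d\exp(-jzf)\,\gamma\,d^{-1}=d\exp(n-jzf)d^{-1}\cdot dpd^{-1} \]
belongs to $H(K[[z]])$. By (\ref{g}), $g\gamma=\gamma_1d$ for some $\gamma_1\in H(K[[z]])$. As $d$ acts by $z^m$ on the line $x(0)$, we get $\ord_0(gv)=\ord_0(v)+m$.
\end{proof}

\subsection{Maps to $X_7$}
\begin{lem}\label{x7}
Assume that $1$ is circled for $G_K$. Let $x:C\rightarrow X_7(G)$ be such that $\delta(x(0))\geq2$. Then there are an elementary twist ${}_cG$ and a morphism $gx:C\rightarrow X_7({}_cG)$ of degree $\deg(x)-2$.
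\end{lem}
\begin{proof}
Let $\mathfrak n$ be the nilradical of the Lie algebra of the stabilizer of $x(0)$; it has dimension $27$. The points of $X_1(G_K)$ incident to $x(0)$ form a projective homogeneous variety in $\mathbb P(\mathfrak n)$. It spans $\mathbb P(\mathfrak n)$ and it has a $K$-point. If $e$ spans one of its points, then $x(0)\subset eV$, so we have $m=1$ in Proposition \ref{lower}.

With the notation of Lemma \ref{pair}, the rank of the pairing between $\mathfrak n$ and $\sigma\mathfrak n$ is the number of roots $\beta$ such that $(\beta,\omega-\omega')=2$. This number is $10$ if $\delta(x(0))=2$, and $27$ if $\delta(x(0))=3$. Hence neither of the hermitian forms $(e,\sigma e)$ and $\Delta(e)$ is zero on $\mathfrak n$. The rational points of the Weil restriction of our variety being dense, we can choose $e$ at which both forms are non-zero.
\end{proof}

We will also go backwards, from ${}_cG$ to $G$. Let $p_1$ and $p_{-1}$ be the projectors of $V$ onto the weight spaces $1$ and $-1$ of $S$. By (\ref{g}), we have on $V$
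\begin{equation}\label{ginv}
z\,g^{-1}=p_1+z\,p'+z^2(\lambda/b)\,p_{-1}
\end{equation}
for some constant endomorphism $p'$. Note also that, if a polynomial $w(z)$ represents a map to $X_7$, then $\langle w,dw/dz\rangle=0$. The antisymmetric polynomial $\langle w(z),w(z')\rangle$ thus vanishes to order at least $2$ on the diagonal, and therefore
\begin{equation}\label{cube}
(z'-z)^3\ \textrm{ divides }\ \langle w(z),w(z')\rangle.
\end{equation}

The next statement is a case of Rost's conjecture on $E_7$, which was proved by Garibaldi, Petrov and Semenov with motivic methods (see \cite{GPS}). We include a proof, since it is short and serves as a model for the following one.

\begin{prop}\label{inner}
If $t_G=0$ and if $G$ is split by $k(C)$, then $7$ is circled for $G$.
\end{prop}
\begin{proof}
By specialization, $G_K$ is split. Assume first that there is $x:C\rightarrow X_7(G)$ with $\delta(x(0))\leq2$. By Lemma \ref{pair}, one of the vertices $7$, $6$, $1$ is circled, and only the last case needs an argument. In this case, by (\ref{tits}), the derived group of a Levi subgroup is $\Spin(q)$, where $q$ has dimension $12$ and trivial Clifford invariant. The form $q$ is hyperbolic over $k(C)$. If it were anisotropic, it would be the product of the norm form of $Q$ by a ternary form, with Clifford invariant $[Q]\neq0$. So $q$ is isotropic, which means that $7$ is circled.

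We now argue by induction on the degree of a morphism $x:C\rightarrow X_7(G)$. We may assume that $\delta(x(0))=3$. By Lemma \ref{x7} and the induction hypothesis, $X_7({}_cG)$ has a $k$-point $y$. By (\ref{ginv}), the morphism $x'=g^{-1}y:C\rightarrow X_7(G)$ has degree at most $2$. By (\ref{cube}), $\delta(x'(0))\leq2$, and the first case applies.
\end{proof}

\begin{prop}\label{quat}
Assume that $\cd_2(k)\leq4$, that $t_G=[Q]$, and that $1$ and $7$ are circled over $k(C)$. Then $6$ is circled for $G$.
\end{prop}
\begin{proof}
The assumptions are preserved by elementary twists, and they imply that $1$ and $7$ are circled over $K$. We use induction on the degree of a morphism $x:C\rightarrow X_7(G)$. Since $t_G\neq0$, Lemma \ref{pair} allows us to assume that $\delta(x(0))\geq2$. By Lemma \ref{x7} and the induction hypothesis, $6$ is circled for ${}_cG$. So there is a morphism $y:C\rightarrow X_7({}_cG)$ of degree $1$, represented by $v_0+zv_1$. By (\ref{ginv}), the morphism $g^{-1}y:C\rightarrow X_7(G)$ is represented by
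\[ w(z)=w_0+w_1z+w_2z^2+w_3z^3,\qquad w_0=p_1v_0,\quad w_3=(\lambda/b)\,p_{-1}v_1. \]

Let us show that we may assume that $\langle w_0,w_3\rangle\neq0$. The alternating form
\[ \langle p_1v,p_{-1}v'\rangle+\langle p_{-1}v,p_1v'\rangle \]
has rank $24$, so it is not a multiple of the symplectic form. The kernel of the symplectic form on $\Lambda^2V$ is irreducible, hence spanned by the Pl\"ucker vectors of the lines of $X_7$. So one of these lines has a basis $(v,v')$ with $\langle p_1v,p_{-1}v'\rangle\neq0$. Now $G(\kb)$ is transitive on the lines of $X_7$ endowed with a basis, and ${}_cG(k)$ is Zariski dense. It is thus enough to translate $y$ by a general element of ${}_cG(k)$.

Let $F$ be the identity component of the subgroup of $G$ which fixes every point of the curve $g^{-1}y$. It is defined over $k$. The anisotropic kernel of $G_K$ is trivial or is the spin group of a quadratic form, so $G$ is split by an extension $L/K$ whose degree is a power of $2$. Let us compute $F_L$. Let $J$ be the split Albert algebra over $L$, with norm $n_J$ and adjoint $\sharp$. We can write $V_L=L\oplus J\oplus J\oplus L$ so that $w_0=(1,0,0,0)$, that $w_3$ spans the last factor, and that the vectors over $X_7$ with first coordinate $1$ are the $(1,B,B^\sharp,n_J(B))$, $B\in J$.

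By (\ref{cube}), $\langle w(z),w(z')\rangle=\langle w_0,w_3\rangle(z'-z)^3$. Taking the coefficient of $z'^3$, we see that the first coordinate of $w(z)$ is constant. Hence $w=(1,B,B^\sharp,n_J(B))$, where $B=B_1z+B_2z^2$, where $B^\sharp$ has degree at most $2$, and where $n_J(B)$ has degree $3$. It follows that $B^\sharp=z^2B_1^\sharp$ and $n_J(B)=z^3n_J(B_1)\neq0$. The identity $B^{\sharp\sharp}=n_J(B)B$ then gives $B=zB_1$. Therefore $F_L$ is the stabilizer of the invertible element $B_1$ in the group of type $E_6$ of the isometries of $n_J$. It is the automorphism group of an isotope of $J$, hence a split group of type $F_4$.

Thus $F$ is the automorphism group of an Albert algebra over $k$. This algebra is reduced, since $[L:k]$ is prime to $3$. Its invariant $f_5\in H^5(k,\mathbb Z/2\mathbb Z)$ is zero, since $\cd_2(k)\leq4$. These two conditions mean that $F$ is isotropic (\cite{Se}, \S9). By \cite{Ti}, the coroot of a short root of $F$ is then defined over $k$. In $G$, it is the sum of two orthogonal coroots, so it defines a parabolic subgroup of type $6$.
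\end{proof}

\section{Groups of rank at least $2$}
We prove here the second part of Theorem \ref{main}:
\begin{thm*}
If $\cd_2(k)\leq4$ and if $G$ has rank at least $2$, then $r_G$ has trivial kernel.
\end{thm*}

We first show that twisting by a class in the kernel preserves the vertices $6$ and $1$. This reduces the statement to a computation on quadratic forms of dimension $8$.

\begin{prop}\label{six}
Assume that $\cd_2(k)\leq4$. Let $\xi\in H^1(k,G)$ with $r_G(\xi)=0$. If $6$ is circled for $G$, then it is circled for ${}_\xi G$.
\end{prop}
\begin{proof}
Write $t_G=[Q]$, with $Q$ a quaternion algebra. Let $k'$ be $k$ if $Q$ is split, and the function field of its conic otherwise. The vertices $6$ and $7$, hence also $1$, are circled for $G_{k'}$. So $G_{k'}$ is the twist of the split group by a class coming from $\Spin_8$. The Rost invariant of this class is the invariant $e_3$ of an $8$-dimensional form in $I^3$, so it is a symbol. By (R1), ${}_\xi G_{k'}$ is the twist of the split group by a class with the same invariant.

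By Theorem \ref{split}, ${}_\xi G_{k'}$ is split by every extension which kills this symbol, in particular by the function field of a conic and by a quadratic extension, unless it is already split. By Proposition \ref{inner} and Lemma \ref{quad}, its vertices $1$, $6$ and $7$ are circled. If $k'\neq k$, we conclude by Proposition \ref{quat}.
\end{proof}

\begin{lem}\label{forms}
Let $q=\langle1,-a\rangle\otimes\langle1,x,y,xyu\rangle$ and let $q'$ be a form of dimension $8$ such that $q\perp-q'$ lies in $I^4(k)$. Then $q'\simeq wq$, where $w$ is a reduced norm of $(a,u)$.
\end{lem}
\begin{proof}
Set $\rho=q\perp-q'$ and $\pi=\langle1,-a\rangle\otimes\langle1,x,y,xy\rangle$. In the Witt ring,
\begin{equation}\label{witt}
q=\pi-xy\,\langle1,-a\rangle\otimes\langle1,-u\rangle.
\end{equation}
If $\rho$ is hyperbolic, we take $w=1$. Otherwise, $\rho$ is an anisotropic Pfister form which contains the neighbor $\langle1,-a\rangle\otimes\langle1,x,y\rangle$ of $\pi$. So $\rho\simeq\pi\perp s\pi$ for some $s\in k^\times$. Cancelling this neighbor, we get $xyu=xyn+sm$, where $n$ and $m$ are values, possibly zero, of $\langle1,-a\rangle$ and of $\pi$.

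If $m=0$, then $(a,u)$ is split and $q\simeq\pi$, so $w=-s$ works. If $m\neq0$, set $w=n-u=-sm/(xy)$. This is a reduced norm of $(a,u)$, and $\rho\simeq\langle1,-w\rangle\otimes\pi$. By (\ref{witt}), $\rho\simeq\langle1,-w\rangle\otimes q$, that is, $q'\simeq wq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
By Theorem \ref{split}, we may assume that $G$ is not split. The vertices $1$ and $6$ are circled, so there are split fundamental subgroups $S_0\subset G$ and $S_1\subset Z(S_0)$. Let $T$ be the twin of $S_1$ in $Z(S_0)$. By (\ref{tits}) and (\ref{twin}), $[Q_T]=t_G$. The subgroups $S_0$ and $S_1$ are twins in $Z(T)$. So, by (\ref{tits}) again, $Z(T)=\Spin(q\perp2\mathbb H)$, where $\mathbb H$ is the hyperbolic plane and $q$ has dimension $8$, trivial discriminant and Clifford invariant $[Q_T]$.

Such a form is divisible by a binary form (\cite{Kn}, Example 9.12; if $q$ is isotropic, it is Witt equivalent to a scalar multiple of the norm form of $Q_T$). After scaling, it is thus as in Lemma \ref{forms}, and $Q_T\simeq(a,u)$ by (\ref{witt}). In particular $G$ is split by $k(\sqrt a)$.

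Let $\xi\in H^1(k,G)$ with $r_G(\xi)=0$. By Theorem \ref{split}, ${}_\xi G$ is split by $k(\sqrt a)$. By Proposition \ref{six} and Lemma \ref{quad}, its vertices $1$ and $6$ are circled. The construction above then gives a subgroup $T'$ of ${}_\xi G$, with $Q_{T'}\simeq Q_T$. By Lemma \ref{common}, $\xi$ comes from a class $\eta\in H^1(k,Z(T))$ whose associated quadratic form has Witt index at least $2$. Let us write this form $q'\perp2\mathbb H$. We have $e_3(q'\perp-q)=r_G(\xi)=0$. By Lemma \ref{forms}, $q'\simeq wq$ with $w\in\Nrd(Q_T^\times)$.

Consider $(w)$ as a class in $H^1(k,\{1,\varepsilon_T\})$. Its image in $H^1(k,Z(T))$ has associated form $w(q\perp2\mathbb H)\simeq q'\perp2\mathbb H$. This form is isotropic, so its spinor norm is onto and it comes from a single class in $H^1(k,Z(T))$. Hence $\eta$ is the image of $(w)$. But the image of $(w)$ in $H^1(k,T)=k^\times/\Nrd(Q_T^\times)$ is trivial. Therefore $\xi$ is trivial.
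\end{proof}

\section{Groups of rank $1$}
In this section, we assume that $\cd_2(k)\leq3$. What remains of Theorem \ref{main} is the following:
\begin{thm*}
If the set of circled vertices of $G$ is $\{6\}$ or $\{1\}$, then $r_G$ has trivial kernel.
\end{thm*}

The first case is now immediate. Let $r_G(\xi)=0$. By Proposition \ref{six}, both $G$ and ${}_\xi G$ have a Levi subgroup of type $6$, hence a fundamental subgroup whose algebra has class $t_G$. In $G$, the centralizer of this subgroup contains the split center of the Levi subgroup, so it is the spin group of an isotropic quadratic form. By Lemma \ref{common} and Proposition \ref{spin}, $\xi$ is trivial. Thus
\begin{equation}\label{done}
\textrm{$r_G$ has trivial kernel whenever $6$ is circled.}
\end{equation}

For the second case, we will find a fundamental subgroup $S_1$ in the anisotropic kernel. Over the function field of the conic of $Q_{S_1}$, the group has rank at least $2$, so $\xi$ becomes trivial. Proposition \ref{lower} then joins $\xi$ to a class coming from $S_1$ by a chain of elementary twists. The key point is that the set of the classes coming from $S_1$ is stable under these twists.

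\subsection{Subgroups of type $A_2$}
Let $S_0$ be a split fundamental subgroup of $G$ and set $H=Z(S_0)=\Spin(A,\tau)$, so that $[A]=t_G$. A subspace of $\kb^{12}$ is said to be rational over an extension $L$ of $k$ if it corresponds to a right ideal of $A_L$. The variety $X(H)$ is that of the totally isotropic planes. We call Lagrangian a totally isotropic subspace of dimension $6$ in the family attached to $32'$.

Over $\kb$, the subsystem subgroups of type $A_2$ which contain $S_0$ correspond to the unordered pairs $\{W,W^-\}$ of complementary Lagrangians: the Lie algebra is generated by $\Lie S_0$, $2\otimes s$ and $2\otimes s^-$, where $s$ and $s^-$ are the pure spinors of $W$ and $W^-$. Such a subgroup commutes with the subgroup $\SL(W)$ of the stabilizer of $W$ and $W^-$ in $H$. Assume that $W$ is rational over a quadratic extension $L/k$ and that $W^-$ is its conjugate $\overline W$. Then the subgroup is defined over $k$; we denote it by $U_W$. It is isotropic and of outer type, so it is the quasi-split group $\SU_3$ attached to $L/k$.

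\begin{lem}\label{a2}
Every fundamental subgroup $S$ of $G$ is contained in a split subsystem subgroup $\SL_3$, or in a $G(k)$-conjugate of a subgroup $U_W$.
\end{lem}
\begin{proof}
Over $\kb$, the subsystem subgroups $U\supset S$ of type $A_2$ form a variety of dimension $66-36=30$. Each of them has a $3$-dimensional variety of root lines $y$, and $\Lie U$ is generated by $\Lie S$ and a general $y$. So the map $(U,y)\mapsto y$ to $X_1(G)$ is injective on a dense open set. As $\dim X_1(G)=33$, it is dominant.

Since $X_1(G)(k)$ is dense, there is a $k$-point $y$ which generates with $\Lie S$ the Lie algebra of a subsystem subgroup $U$ of type $A_2$. This subgroup is isotropic, so it is split or quasi-split. It contains a split fundamental subgroup, which is $G(k)$-conjugate to $S_0$. If $U\supset S_0$ is not split, the Galois group exchanges its two Lagrangians.
\end{proof}

If $W$ is rational over $L$, the index of $A_L$ divides $6$, so it is at most $2$. Hence every $L$-rational totally isotropic subspace of dimension at least $2$ contains $L$-rational planes.

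If $G$ has rank $1$, it contains no split $\SL_3$, so Lemma \ref{a2} provides such a Lagrangian $W$ (that $\tau$ is hyperbolic over a quadratic extension is known, see \cite{GQ2}). By Lemma \ref{pair} (i), $H$ then contains a fundamental subgroup.

\subsection{The classes coming from a fundamental subgroup}
From now on, $G$ is endowed with a split fundamental subgroup $S_0$ and a fundamental subgroup $S_1\subset H=Z(S_0)$. We make no assumption on its rank. We set $Q=Q_{S_1}$ and we denote by $\Sigma$ the image of $H^1(k,S_1)\rightarrow H^1(k,G)$. By (R2) and (R3),
\begin{equation}\label{bij}
r_G:\Sigma\rightarrow(k^\times)\cdot[Q]\ \textrm{ is a bijection.}
\end{equation}
Twisting by a cocycle with values in $S_1$ preserves this situation, with the same algebra $Q$, and the twisting bijection identifies the two sets $\Sigma$.

\begin{lem}\label{key}
Let $S$ be any fundamental subgroup of $G$ and let $\eta\in H^1(k,S)$. If the Rost invariant of $\eta$ lies in $(k^\times)\cdot[Q]$, then the image of $\eta$ in $H^1(k,G)$ lies in $\Sigma$.
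\end{lem}
\begin{proof}
Since $H^1(k,\SL_3)$ is trivial, Lemma \ref{a2} allows us to assume that $S\subset U_W$, where $W$ is rational over a quadratic extension $L$. We will move $\eta$ from $U_W$ to $S_1$ through two subgroups to which Proposition \ref{spin} applies.

Let $\ell\in X(H)(L)$ be a regular plane. It generates a fundamental subgroup $S_\ell$ of $H$, which acts on $\ell\oplus\overline\ell$. The twin $S_\ell^*$ is the group $\SL(\ell)$, which preserves $\ell$ and $\overline\ell$. Let $M_\ell$ be the centralizer of $S_\ell^*$ in $G$. By (\ref{tits}) and (\ref{twin}), the algebra of degree $12$ of $M_\ell$ has class $t_G+[Q_{S_\ell^*}]=[Q_{S_\ell}]$, so its index is at most $2$. Let $N\subset\kb^{12}$ be the $8$-dimensional subspace fixed by $S_1$. We have:
\begin{enumerate}
\item[(i)] if $\ell\subset W$, then $S_\ell^*\subset\SL(W)$, so $U_W\subset M_\ell$;
\item[(ii)] if $\ell\subset N$, then $S_\ell^*$ commutes with $S_1$, so $S_1\subset M_\ell$.
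\end{enumerate}

As $\dim(W\cap N)\geq2$, the space $N$ contains an $L$-rational totally isotropic plane. By Lemma \ref{pair} (i) for the spin group of $N$, it contains a regular one, say $\ell_0$. Set
\[ W_0=W\cap\ell_0^\perp,\qquad W'=W_0+\ell_0. \]
Consider the following conditions: $W_0$ has dimension $4$, its pairing with $\overline{W_0}$ is non-degenerate, and $W'$ is a Lagrangian complementary to $\overline{W'}$. Over $\kb$, they are open conditions on the pair of opposite planes $(\ell_0,\overline{\ell_0})$. They hold for two dual coordinate planes in $\overline W$ and in $W$. Moreover $H(\kb)$ is transitive on the pairs of opposite planes, and $H(k)$ is dense. So they hold after conjugating $S_1$ and $\ell_0$ by a general element of $H(k)$, which does not change $\Sigma$. By density again, $W_0$ then contains a regular $L$-rational plane $\ell$. Applying (i) to $W$ and $W'$, and (ii), we obtain
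\[ U_W\subset M_\ell\supset U_{W'}\subset M_{\ell_0}\supset S_1. \]

Let $\theta$ be the image of $\eta$ in $H^1(k,U_W)$. The $k$-groups $U_W$ and $U_{W'}$ are isomorphic, so some $\theta'\in H^1(k,U_{W'})$ has the same Rost invariant as $\theta$. By assumption, so does some $\eta_1\in H^1(k,S_1)$. The twists of $M_\ell$ and of $M_{\ell_0}$ by $\theta'$ contain the special unitary group of a hermitian form of rank $3$ over $L$. By Proposition \ref{spin}, (R1) and (R2), the classes $\theta$ and $\theta'$ have the same image in $H^1(k,M_\ell)$, and the classes $\theta'$ and $\eta_1$ have the same image in $H^1(k,M_{\ell_0})$. Hence $\eta$ and $\eta_1$ have the same image in $H^1(k,G)$.
\end{proof}

\begin{lem}\label{end}
Let $\zeta\in H^1(k,G)$ with $r_G(\zeta)\in(k^\times)\cdot[Q]$. Assume that $6$ is circled for ${}_\zeta G$, or that ${}_\zeta G$ has a fundamental subgroup with algebra $Q$. Then $\zeta\in\Sigma$.
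\end{lem}
\begin{proof}
By (\ref{bij}), we may twist by a cocycle with values in $S_1$ and assume that $r_G(\zeta)=0$. In the first case, $\zeta$ is trivial by (R1) and by (\ref{done}) applied to ${}_\zeta G$. In the second case, $\zeta$ comes from $Z(S_1)$ by Lemma \ref{common}. This group contains $S_0$, so it is isotropic. Its algebra has class $t_G+[Q]=[Q_{S_1^*}]$, where $S_1^*$ is the twin of $S_1$ in $H$. So $\zeta$ is trivial by Proposition \ref{spin}.
\end{proof}

\begin{prop}\label{kernel}
Assume that $Q$ is a division algebra, and let $C$ be its conic. Then the kernel of $H^1(k,G)\rightarrow H^1(k(C),G)$ is $\Sigma$.
\end{prop}
\begin{proof}
Let $\mathcal K$ be this kernel. It contains $\Sigma$, and $r_G(\mathcal K)\subset(k^\times)\cdot[Q]$ by (R3). Over $k(C)$, the commuting subgroups $S_0$ and $S_1$ are split. Hence, for every $\zeta\in\mathcal K$, the vertices $1$ and $6$ of ${}_\zeta G$ are circled over $k(C)$. Note that an elementary twist of ${}_\zeta G$ corresponds to another element of $\mathcal K$.

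Let $\zeta_0\in\mathcal K$. We construct $\zeta_0,\zeta_1,\ldots,\zeta_n\in\mathcal K$, each obtained from the previous one by an elementary twist, such that $\zeta_n$ satisfies the assumption of Lemma \ref{end}.

Choose a morphism $x:C\rightarrow X_1({}_{\zeta_0}G)$. If $x(0)$ is regular, we apply Proposition \ref{lower} to a vector $e$ spanning $x(0)$, with $m=2$. Either we find a fundamental subgroup with algebra $Q$ and we stop, or an elementary twist lowers the degree by $4$ and we start again. As degrees are non-negative, we reach after finitely many steps either such a subgroup, or a morphism for which $x(0)$ is not regular. In the latter case, $6$ or $1$ is circled for the current group, by Lemma \ref{pair}. If $6$ is circled, we stop.

If $1$ is circled, let $H'$ be the centralizer of a split fundamental subgroup of the current group. Since $6$ is circled over $k(C)$, there is a morphism $C\rightarrow X(H')$. We apply the same process to $H'$; its elementary twists do not affect the split fundamental subgroup. We reach either a fundamental subgroup with algebra $Q$, or an isotropic twist of $H'$. In the latter case the ambient group has rank at least $2$, so $6$ is circled. This ends the construction.

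By Lemma \ref{end}, $\zeta_n\in\Sigma$. Assume that $\zeta_{i+1}\in\Sigma$. Viewed in $H^1(k,{}_{\zeta_{i+1}}G)$, the class $\zeta_i$ comes from a fundamental subgroup, and its Rost invariant lies in $(k^\times)\cdot[Q]$ by (R1). Lemma \ref{key}, applied to ${}_{\zeta_{i+1}}G$, shows that $\zeta_i\in\Sigma$. By descending induction, $\zeta_0\in\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (a)}
\begin{proof}
By (\ref{done}), we may assume that the only circled vertex is $1$. We have seen that $G$ then has subgroups $S_0$ and $S_1$ as above. The algebra $Q$ is a division algebra, because $H$ is anisotropic. Let $\xi\in H^1(k,G)$ with $r_G(\xi)=0$. We have $\cd_2(k(C))\leq4$, and $G$ has rank at least $2$ over $k(C)$. By Theorem \ref{main} (b), $\xi$ becomes trivial over $k(C)$. By Proposition \ref{kernel}, $\xi\in\Sigma$, and $\xi$ is trivial by (\ref{bij}).
\end{proof}

\section{Applications}
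\subsection{An isomorphism criterion}
The simply connected groups of type $E_7$ with the same Tits class as $G$ are the groups ${}_\xi G$, for $\xi\in H^1(k,G)$. The following statement says that the Tits class and the Rost invariant characterize $G$ among all the groups of type $E_7$, isotropic or not.

\begin{cor}
Let $k$ and $G$ be as in Theorem \ref{main} (a) or (b), and let $\xi\in H^1(k,G)$. Then ${}_\xi G\simeq G$ if and only if $r_G(\xi)\in(k^\times)\cdot t_G$.
\end{cor}
\begin{proof}
As $G$ has no outer automorphism, ${}_\xi G\simeq G$ if and only if $\xi$ comes from the center $\mu_2$. The Rost invariant of the central class $(\lambda)$ is $(\lambda)\cdot t_G$ (see \cite{GQ1}). Twisting by this class does not change $G$. By Theorem \ref{main} and (R1), it is thus the only class with this invariant.
\end{proof}

\subsection{A Hasse principle}
\begin{cor}
Let $k$ be the function field of a uniruled complex threefold, and let $G$ be isotropic, with anisotropic kernel not of type $E_6$. A $G$-torsor which has a point over the completion of $k$ at every divisorial valuation has a point over $k$.
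\end{cor}
\begin{proof}
The Rost invariant of the torsor is unramified. The third unramified cohomology group of a smooth projective uniruled threefold, with coefficients in $\mathbb Q/\mathbb Z$, is zero (see \cite{CTV}). Since $\cd(k)=3$, Theorem \ref{main} (a) applies.
\end{proof}

\section{Optimality of the bounds}
\begin{proof}[Proof of Theorem \ref{sharp}]
The first example adapts the one of Merkurjev in \cite{CTPS}, \S5. By \cite{Me1}, there is a field $k_0$ of characteristic zero and cohomological dimension $2$ with an anisotropic Albert form $\varphi$. Set $k_1=k_0((s_1))$ and $k=k_1((s))$, so that $\cd(k)=4$. The form $q=\langle1,s_1\rangle\otimes\varphi$ has dimension $12$, lies in $I^3(k_1)$ and is anisotropic over $k$. So there is a group $G$ of rank $1$ over $k$, with a split fundamental subgroup $S_0$ such that $Z(S_0)=\Spin(q)$.

The center $Z$ of $\Spin(q)$ is $\{1,\varepsilon\}\times\{1,\varepsilon_{S_0}\}$, where $\varepsilon$ maps to $1$ in $\SO(q)$. Let $\xi\in H^1(k,G)$ be the image of $(s)\in H^1(k,\{1,\varepsilon\})$. Twisting by this class does not change $q$, so $r_G(\xi)=0$.

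Suppose that $\xi$ is trivial. Then it is already trivial in the Levi subgroup $\mathbb G_m\cdot\Spin(q)$, whose two factors meet in $\{1,\varepsilon_{S_0}\}$. So there is $\lambda\in k^\times$ such that the class $((s),(\lambda))\in H^1(k,Z)$ is trivial in $H^1(k,\Spin(q))$, that is, comes from $\mathrm{PGO}^+(q)(k)$. As $q$ is anisotropic over $k_1$, every similitude of $q$ over $k$ is a scalar multiple of a similitude over $k_1[[s]]$. The class $((s),(\lambda))$ is then unramified at $s$, which is absurd.

For the second example, let $k=\mathbb C((s_1))\cdots((s_5))$. Let $J=\mathbb C^3\oplus O^3$ be the complex Albert algebra, $O$ being the octonion algebra. Let $\Gamma=\Gamma_1\times\Gamma_2\subset\Aut(J)$, where $\Gamma_1=(\mathbb Z/2\mathbb Z)^3$ acts on $O$ through its usual grading, and $\Gamma_2=(\mathbb Z/2\mathbb Z)^2$ acts on the three copies of $O$ by its three non-trivial characters. We map $\Gamma$ onto a Klein four-group in $\mathrm{PGL}_2$ by the first two coordinates of $\Gamma_1$. This embeds $\Gamma$ in the subgroup $\mathrm{PGL}_2\times\Aut(J)$ of the adjoint group of type $E_7$, whose Lie algebra is
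\[ (\mathfrak{sl}_2\otimes J)\oplus\mathrm{Der}(J),\qquad \mathrm{Der}(J)=\Lambda^2O\oplus O^3. \]
The subspace fixed by $\Gamma_2$ is $\mathfrak{sl}_2^3\oplus\Lambda^2O$, and $\Gamma_1$ fixes no non-zero vector there. So $\Gamma$ has a finite centralizer.

Let $G$ be the twist of the split simply connected group by the $\Gamma_1$-torsor $(s_1,s_2,s_3)$, and $G'$ its twist by the $\Gamma$-torsor $(s_1,\ldots,s_5)$. The corresponding twists $J_1$ and $J_2$ of $J$ are reduced, with the same octonion algebra. So the class of $J_2$ in $H^1(k,\Aut(J_1))$ has Rost invariant zero. Its image $\xi\in H^1(k,G)$ satisfies $r_G(\xi)=0$ and ${}_\xi G\simeq G'$. Since $f_5(J_1)=0$, the vertex $6$ is circled for $G$, as in the proof of Proposition \ref{quat}. Since $G$ is split by $k(\sqrt{s_1})$, it has rank at least $2$ by Lemma \ref{quad}.

It remains to see that $G'$ is anisotropic, which follows from the fixed point argument of \cite{RY}. A $k$-point of a flag variety of $G'$ is a $\Gamma$-equivariant point of the split flag variety over $k(\sqrt{s_1},\ldots,\sqrt{s_5})$. It specializes to a complex point fixed by $\Gamma$. Then $\Gamma$ lies in a proper parabolic subgroup, hence in a Levi subgroup, and it centralizes a non-trivial torus. This is impossible, so $\xi$ is not trivial.
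\end{proof}

\end{document}
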